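\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\fqs}{{\mathbb F_{q^2}}}
\newcommand{\fQs}{{\mathbb F_{Q^2}}}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\spn}{{\rm span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Most indecomposable subcovers of some Hermitian curves are not Galois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subcovers of the Hermitian curve $\cH_Q$ are usually constructed, or ruled out, by inspecting the subgroups of $\PGU(3,Q)$. We show that this can miss almost all indecomposable subcovers. Let $Q=q^m$, with $q\geq3$ and $m\geq3$ odd. We attach morphisms $\cH_Q\to\cH_q$ to totally isotropic subspaces of a Hermitian space of dimension $3m$, and we determine their fibers over $\cH_q(\fqs)$. For all such $q$ and $m$, one of these morphisms is separable and invariant under no nontrivial automorphism. For $m\geq23$ we obtain more than $q^{m^2/4-73}$ indecomposable subcovers of $\cH_Q$ which have genus at least $q(q-1)/2$ and alternating or symmetric monodromy group. Fewer than $q^{8m}$ indecomposable subcovers are Galois.
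\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a prime power, and let $\cX$ be a smooth, projective, absolutely irreducible curve of genus $g$ over $\fQs$. By the Hasse--Weil theorem,
$$|\cX(\fQs)|\leq Q^2+1+2gQ,$$
and $\cX$ is said to be $\fQs$-maximal when equality holds. The largest genus of an $\fQs$-maximal curve is $Q(Q-1)/2$, and it is reached by the Hermitian curve
$$\cH_Q:\quad X_1^{Q+1}+X_2^{Q+1}+X_3^{Q+1}=0.$$
We refer to \cite[Chapt. 10]{HKT} for the general theory.

Maximality passes from a curve to every curve that it covers over $\fQs$; see \cite[Prop. 6]{La}. This makes the subfields of the Hermitian function field a central object of the subject. The fixed fields of subgroups of $\aut(\cH_Q)=\PGU(3,Q)$ have been studied in great detail, starting with \cite{GSX,CKT}.

Much less is known about the other subfields. Giulietti and Korchm\'aros \cite{GK} found maximal curves which $\cH_Q$ does not cover. Many further non-covering results concern Galois coverings only, among them those of Garcia and Stichtenoth \cite{GS}, of Duursma and Mak \cite{DM}, and of Montanucci and Zini \cite{MZ} on the Suzuki curve $\mathcal S_8$ and the Ree curve $\mathcal R_3$. One therefore wants to know how far a covering by $\cH_Q$ can be from being Galois; compare \cite[Question 4.5]{BMT}. Using the list of genera in \cite{MZ}, Ma and Wang \cite{MW1} recently found a curve of genus $2$ which is covered, but not Galois covered, by $\cH_{27}$. Their covering is a composite of two Galois coverings. In \cite{MW2} they proved that every separable covering of degree at most $Q/3$ from $\cH_Q$ onto a curve of genus at least $2$ is Galois. These results leave room for the possibility that every such covering, of any degree, is built from Galois steps. We show that this is far from true.

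By a \emph{subcover} of $\cH_Q$ we mean a separable covering $\pi:\cH_Q\to\cX$ of degree $d>1$ over $K=\overline{\F}_Q$. Two subcovers are identified when they define the same subfield $\pi^*K(\cX)$ of $K(\cH_Q)$. The genus of $\pi$ is that of $\cX$. We call $\pi$ \emph{indecomposable} if no field lies strictly between $\pi^*K(\cX)$ and $K(\cH_Q)$. The \emph{monodromy group} of $\pi$ is the Galois group of its Galois closure, viewed as a subgroup of $\Sym(d)$. Our results are the following.

\begin{theorem}\label{main1}
Let $Q=q^m$, where $q\geq3$ is a prime power and $m\geq3$ is odd. There is a separable covering $f:\cH_Q\to\cH_q$ over $\fQs$ which is invariant under no nontrivial automorphism of $\cH_Q$. In particular, $f$ is not a composite of Galois coverings.

If $q\geq27$, then $f$ can be chosen so that every indecomposable subcover through which it factors has degree $d>Q/3$ and monodromy group $\Alt(d)$ or $\Sym(d)$.
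\end{theorem}

\begin{theorem}\label{main2}
Let $Q=q^m$, where $q\geq3$ is a prime power and $m\geq23$ is odd. Then $\cH_Q$ has more than
$$q^{\,m^2/4-73}$$
indecomposable subcovers $\cH_Q\to\cX$ whose degree $d$ exceeds $Q/3$ and whose monodromy group is $\Alt(d)$ or $\Sym(d)$, and for which $\cX$ is an $\fQs$-maximal curve of genus at least $q(q-1)/2$.
\end{theorem}

\begin{proposition}\label{cubic}
For $m=3$ the covering in Theorem \ref{main1} can be taken of degree $q^4$, and the assertion on monodromy then holds for all $q\geq9$.
\end{proposition}

An indecomposable Galois subcover is the quotient by a subgroup of prime order, so there are fewer than $|\PGU(3,Q)|<q^{8m}$ of them. By Theorem \ref{main2}, the Galois ones form a proportion less than $q^{73+8m-m^2/4}$ of the indecomposable subcovers of genus at least $2$. For fixed $q$, the number of the others grows faster than any power of the genus of $\cH_Q$.

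We do not prove that the coverings $f$ are themselves indecomposable. Thus each curve $\cX$ above covers $\cH_q$, but we do not decide whether it equals $\cH_q$, and we claim no new isomorphism class of maximal curves.

The proofs run as follows. We regard $\F_{Q^2}^3$ as a Hermitian space $V$ of dimension $3m=2r+1$ over $\fqs$. To each point $P$ of $\cH_Q$ we attach a totally isotropic $r$-space $W_P$ of $V\otimes K$. If $U$ is a totally isotropic $(r-1)$-space of $V$, then $U^\perp/U$ is a Hermitian space of dimension $3$, and $W_P\cap U^\perp$ gives a point of the corresponding curve $\cH_q$. This defines a morphism $f_U$. Theorem \ref{fibers} expresses its fibers over $\cH_q(\fqs)$, with their ramification indices, in terms of linear algebra. We can then choose $U$ so that two ramification points rule out all automorphisms, while one fiber is almost unramified. The inertia group of that fiber moves few letters, which forces a large monodromy group.

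Some ingredients of the construction are known. The subspaces of $V$ given by the rational points of $\cH_Q$ form one of the classical systems of Shult and Thas \cite{ST}, and the constant in \eqref{count} is theirs. The variety of totally isotropic $r$-spaces of $V\otimes K$ is a Deligne--Lusztig variety, studied by Vollaard \cite{V} and Cheng \cite{C1}. Passing to $U^\perp/U$ is an instance of the maps from Coxeter varieties to those of Levi subgroups, which go back to Lusztig \cite{Lu}; see also \cite{C2} for dimension $5$. The assertions on monodromy use the theorem of Ma and Wang quoted above, and a theorem of Liebeck and Saxl \cite{LS} which depends on the classification of finite simple groups. Theorem \ref{fibers} and the first part of Theorem \ref{main1} use neither.

Section \ref{prelim} contains the construction of $f_U$ and a criterion for large monodromy. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec1} and \ref{sec2}. Section \ref{sec3} treats the case $m=3$, which includes the curves $\cH_{27}$ and $\cH_{64}$ of \cite{MZ}.

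\section{Preliminary results}\label{prelim}

Throughout, $q\geq3$ is a power of a prime $p$, and
$$m=2s+1\geq3,\qquad Q=q^m,\qquad r=3s+1,\qquad K=\overline{\F}_p.$$
Curves and their points are taken over $K$. A point of $\cH_Q$ is called rational if it is $\fQs$-rational. We use two standard facts; see \cite{HKT}, \cite[Sect. 2]{GSX} and \cite[Sect. 2]{MZ}. The tangent line at $P$ cuts the divisor $QP+\Fr(P)$ on $\cH_Q$, where $\Fr$ is the $Q^2$-Frobenius map. A nontrivial $p$-element of $\aut(\cH_Q)$ fixes exactly one point of $\cH_Q$.

An $i$-\emph{space} is a vector space of dimension $i$, over $\fqs$ unless it is a subspace of a $K$-space. Since $q\geq 3$, the number $N(k,i)$ of $i$-spaces in a $k$-space satisfies
\begin{equation}\label{gauss}
q^{2i(k-i)}\leq N(k,i)<\tfrac65\,q^{2i(k-i)}.
\end{equation}
A \emph{generator} of a non-degenerate Hermitian space is a maximal totally isotropic subspace. In odd dimension $n$ there are $(q^3+1)(q^5+1)\cdots(q^n+1)$ generators; see \cite{HT}. Hence, if $S\subset S'$ are totally isotropic of dimensions $k$ and $k+i$, with $i\ge1$, then a uniformly random generator containing $S$ contains $S'$ with probability
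\begin{equation}\label{prob}
\prod_{l=0}^{i-1}\frac1{q^{n-2k-2l}+1}<q^{-i(n-2k+1-i)}.
\end{equation}

Let $\Tr$ be the trace from $\fQs$ to $\fqs$. A dot denotes the standard bilinear product, and powers of vectors are taken entry by entry. On $V=\F_{Q^2}^3$ put
$$h(v,v')=v\cdot v'^{\,Q},\qquad b(v,v')=\Tr\,h(v,v').$$
As $m$ is odd, $b$ is a non-degenerate Hermitian form on the $(2r+1)$-space $V$. Orthogonality and isotropy in $V$ always refer to $b$.

For a rational point $P$ of $\cH_Q$, let $L_P\subset V$ be the corresponding $\fQs$-line. It is a totally isotropic $m$-space. For the other points put $L_P=0$. If $P\neq P'$ are rational, then $L_P\cap L_{P'}=0$ and $h(L_P,L_{P'})\neq0$, so $b$ pairs $L_P$ and $L_{P'}$ perfectly. Thus every totally isotropic subspace $M$ satisfies
\begin{equation}\label{two}
\dim(L_P\cap M)+\dim(L_{P'}\cap M)\leq m.
\end{equation}
For a subspace $S$ of $V$, let $n(S)$ be the number of $1$-spaces of $S$ spanned by a vector $v$ with $h(v,v)=0$. Writing $[j]=(q^{2j}-1)/(q^2-1)$, we have $n(S)=\sum_P[\dim(L_P\cap S)]$.

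We write $S_K=S\otimes_{\fqs}K$. Extend $b$ to $V_K$ by $b(v\otimes c,v'\otimes c')=c\,c'^{\,q}\,b(v,v')$, and put $\Phi(v\otimes c)=v\otimes c^{q^2}$. Then
\begin{equation}\label{sym}
b(\Phi w',w)=b(w,w')^q\qquad(w,w'\in V_K).
\end{equation}
The map $v\otimes c\mapsto(c\,v^{q^{2j}})_{j\in\mathbb Z/m\mathbb Z}$ identifies $V_K$ with $(K^3)^m$, and in these coordinates
\begin{equation}\label{coord}
b(w,w')=\sum_{j\in\mathbb Z/m\mathbb Z}w_j\cdot(w'_{j+s})^q.
\end{equation}

Let $P$ be any point of $\cH_Q$, with coordinate vector $x\in K^3$. Define
$$W_P=\left\{w\in V_K\ \middle|\ \begin{array}{ll} w_j\in Kx^{q^{2j}}&\text{for }0\leq j\leq s,\\[2pt] w_j\cdot x^{q^{2j-m}}=0&\text{for }s<j\leq 2s\end{array}\right\}.$$
Its dimension is $(s+1)+2s=r$. The spaces $W_P$ are the fibers of a vector bundle $\cW$ on $\cH_Q$, which is a direct sum of $m$ bundles with determinants $\mathcal O(-q^i)$, $0\leq i<m$. Therefore
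\begin{equation}\label{degree}
\deg\det\cW^\vee=(Q+1)(1+q+\cdots+q^{m-1})=(q+1)[m].
\end{equation}

\begin{lemma}\label{inter}
The space $W_P$ is totally isotropic and $W_P\cap V=L_P$. For every generator $M$ of $V$,
$$\{w\in W_P\mid b(w,M)=0\}=(L_P\cap M)_K.$$
\end{lemma}

\begin{proof}
Let $w,w'\in W_P$. Every term of \eqref{coord} vanishes. For $j=0$ it is a multiple of $x\cdot x^Q=0$. For $1\leq j\leq s$, the vector $w_j$ is a multiple of $x^{q^{2j}}$, and $(w'_{j+s})^q\cdot x^{q^{2j}}=0$. For $s<j\leq2s$, the vector $(w'_{j+s})^q=(w'_{j-s-1})^q$ is a multiple of $x^{q^{2j-m}}$, whose product with $w_j$ is zero.

If $0\neq v\in W_P\cap V$, the condition for $j=0$ shows that $v$ is a coordinate vector of $P$, so $v\in L_P$. Conversely, for $0\neq v\in L_P$ we may take $x=v$, and the conditions for $j>s$ follow from $v^Q\cdot v=0$.

Let $T=\{w\in W_P\mid b(w,M)=0\}$. The vectors of $T$ are isotropic and $M^\perp/M$ is a non-degenerate $1$-space. Hence $T=W_P\cap M_K$. Restrict $b$ to $M_K\times W_P$. By \eqref{sym} the right kernel is $T$. Both factors have dimension $r$ and $K$ is perfect, so the left kernel has the same dimension as $T$. It contains $T$, and so it equals $T$. By \eqref{sym} it also contains $\Phi T$. Thus $T$ is $\Phi$-stable, and is therefore spanned by $T\cap V=L_P\cap M$.
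\end{proof}

Let $M$ be a generator with basis $u_1,\ldots,u_r$. In terms of a local frame $w_1,\ldots,w_r$ of $\cW$, the determinant
$$\theta_M=\det\big(b(w_i,u_k)\big)_{1\leq i,k\leq r}$$
defines a section of $\det\cW^\vee$. By Lemma \ref{inter}, it vanishes at $P$ if and only if $L_P\cap M\neq0$. In particular, it is not identically zero.

\begin{lemma}\label{order}
For every generator $M$ and every point $P$ of $\cH_Q$,
$$v_P(\theta_M)=(q+1)\,[\dim(L_P\cap M)].$$
Moreover,
\begin{equation}\label{count}
n(M)=[m]=\frac{Q^2-1}{q^2-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=\dim(L_P\cap M)$. We first show that $v_P(\theta_M)\geq(q+1)[j]$. Choose a basis $e_1,\ldots,e_r,e,e'_1,\ldots,e'_r$ of $V$ whose only nonzero products are $b(e,e)=b(e_i,e'_i)=b(e_i',e_i)=1$, and such that
$$L_P\cap M=\spn(e_1,\ldots,e_j),\qquad M=\spn(e_1,\ldots,e_j,e'_{j+1},\ldots,e'_r).$$
Let $M'=\spn(e'_1,\ldots,e'_r)$. A vector of $L_P\cap M'$ is isotropic and orthogonal to $M$. It therefore lies in $L_P\cap M\cap M'=0$. Hence $\theta_{M'}(P)\neq0$, and near $P$ the bundle $\cW$ has a frame
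$$w_i=e_i+\beta_ie+\sum_k\gamma_{ik}e'_k\qquad(1\leq i\leq r).$$
For $i\leq j$ we have $e_i\in W_P$, so $\beta_i$ and $\gamma_{ik}$ vanish at $P$. In this frame $\theta_M=\det(\gamma_{ik})_{i,k\leq j}$.

The relation $b(w_i,w_k)=0$ reads $\gamma_{ik}+\gamma_{ki}^q+\beta_i\beta_k^q=0$. Using it twice gives $\gamma_{ik}=(\beta_i^{q^2}-\beta_i)\beta_k^q+\gamma_{ik}^{q^2}$. Hence, in the completed local ring at $P$,
$$\gamma_{ik}=\sum_{l\geq0}\big(\beta_i^{q^2}-\beta_i\big)^{q^{2l}}\beta_k^{q^{2l+1}}\qquad(i,k\leq j).$$
The $l$-th summand is a matrix of rank at most one, whose entries have valuation at least $(q+1)q^{2l}$. When the determinant is expanded by multilinearity, each nonzero term involves $j$ distinct values of $l$. So $v_P(\theta_M)\geq(q+1)[j]$.

Summing over $P$ and using \eqref{degree}, we get $n(M)\leq[m]$. On the other hand $n(V)=(Q^3+1)[m]$, and by \eqref{prob} an isotropic $1$-space lies in a random generator with probability $1/(Q^3+1)$. So the mean of $n(M)$ is $[m]$. Therefore equality holds for every $M$, and hence at every $P$.
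\end{proof}

We can now construct the coverings.

\begin{theorem}\label{fibers}
Let $U$ be a totally isotropic $(r-1)$-space of $V$. There is a morphism $f_U:\cH_Q\to\cH_q$ over $\fQs$, of degree $[m]-n(U)$, with the following property. The generators $M\supset U$ correspond bijectively to the points $R_M$ of $\cH_q(\fqs)$, and
$$f_U(P)=R_M\quad\Longleftrightarrow\quad L_P\cap M\not\subseteq U.$$
In that case the ramification index of $f_U$ at $P$ is $q^{2j-2}$, where $j=\dim(L_P\cap M)$. In particular, if this happens with $j=1$ for some $P$ and $M$, then $f_U$ is nonconstant and separable.
\end{theorem}

\begin{proof}
The form $b$ makes $U^\perp/U$ a non-degenerate Hermitian $3$-space. By choosing an orthonormal basis, we identify $\cH_q$ with the curve $b(z,z)=0$ in the projective plane of $(U^\perp/U)_K$. Its $\fqs$-rational points are the quotients $R_M=M/U$. If $M=U+\spn(v)$, then the line $b(z,v)=0$ cuts the divisor $(q+1)R_M$ on $\cH_q$.

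Fix a basis $u_1,\ldots,u_{r-1}$ of $U$. For a local frame $w_1,\ldots,w_r$ of $\cW$, put
$$A=\sum_{i=1}^r(-1)^{i+r}\det\big(b(w_l,u_k)\big)_{l\neq i,\ k<r}\;w_i.$$
For $v\in V$, the function $b(A,v)$ is the determinant of the matrix with rows $(b(w_i,u_1),\ldots,b(w_i,u_{r-1}),b(w_i,v))$. Hence $A$ takes values in $(U^\perp)_K$, and $b(A,v)=\theta_M$ when $M=U+\spn(v)$ is a generator. So the class $\bar A$ of $A$ modulo $U_K$ is not identically zero. By Lemma \ref{inter}, $b(\bar A,\bar A)=0$. A change of frame multiplies $A$ by a unit. Thus $\bar A$ defines a morphism $f_U:\cH_Q\to\cH_q$, which is defined over $\fQs$ because $\cW$ is.

Let $B$ be the divisor of common zeros of the coordinates of $\bar A$. As $\theta_M\ne0$, the map $f_U$ is not identically equal to $R_M$, and
\begin{equation}\label{pull}
{\rm div}(\theta_M)=B+(q+1)f_U^*(R_M).
\end{equation}
Fix $P$, and let $a=\dim(L_P\cap U)$. At most one generator $M\supset U$ has $L_P\cap M\not\subseteq U$, because the sum of two such generators would be totally isotropic. Also, at most one has $R_M=f_U(P)$. Applying \eqref{pull} and Lemma \ref{order} to any other of the $q^3+1$ generators through $U$, we find $v_P(B)=(q+1)[a]$. So for every $M\supset U$ the coefficient of $P$ in $f_U^*(R_M)$ is
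$$[\dim(L_P\cap M)]-[a].$$
This is $0$ if $L_P\cap M\subseteq U$, and $[a+1]-[a]=q^{2a}$ otherwise. Summing over $P$ gives $\deg f_U=n(M)-n(U)$, and \eqref{count} completes the proof.
\end{proof}

The rest of this section shows how ramification controls automorphisms and monodromy.

\begin{lemma}\label{noaut}
Let $f:\cH_Q\to\cH_q$ be a separable covering. Suppose that there are two distinct points $P_1,P_2$, each of which is the only point of its fiber with its ramification index. If the index at $P_1$ is a power of $p$, then $f$ is invariant under no nontrivial automorphism of $\cH_Q$.
\end{lemma}

\begin{proof}
If $f\circ\sigma=f$, then $\sigma$ fixes $P_1$ and $P_2$. Since $f$ factors through $\cH_Q/\la\sigma\ra$, the order of $\sigma$ divides the index at $P_1$. So $\sigma$ is a $p$-element with two fixed points, and it is trivial.
\end{proof}

\begin{theorem}\label{MW}
{\rm\cite[Thm. B]{MW2}} Let $Q>2$, and let $\cX$ be an $\fQs$-maximal curve of genus at least $2$. Every separable covering $\cH_Q\to\cX$ over $\fQs$ of degree at most $Q/3$ is Galois.
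\end{theorem}

The next lemma lets us apply this to subcovers defined over $K$. Its proof is close to that of \cite[Lemma 2.2]{MW2}.

\begin{lemma}\label{descent}
Every subcover $\pi:\cH_Q\to\cX$ of positive genus has a model over $\fQs$, in which $\cX$ is $\fQs$-maximal.
\end{lemma}

\begin{proof}
The divisors $QP+\Fr(P)$ are linearly equivalent to each other, and so are their images under $\pi$. If $\pi(P)=\pi(P')$, it follows that $\pi(\Fr P)$ and $\pi(\Fr P')$ are linearly equivalent, hence equal. So $\Fr$ maps a general fiber of $\pi$ onto a fiber of $\pi$.

Let $F=\pi^*K(\cX)$, and let $F'$ be its conjugate under the Frobenius automorphism of $K/\fQs$. The fibers of the subcover defined by $F'$ are the images under $\Fr$ of those of $\pi$. Hence $F$, $F'$ and $FF'$ define separable coverings with the same general fibers, and $F=FF'=F'$. The claim follows by Galois descent and \cite[Prop. 6]{La}.
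\end{proof}

\begin{theorem}\label{LS}
{\rm\cite{LS}} Let $G$ be a primitive permutation group of degree $d$ in which some nontrivial element moves fewer than $d/3$ points. Then there are a set $\Delta$ of size at least $5$, and integers $t\geq1$ and $1\leq k\leq|\Delta|/2$, such that
$$\Alt(\Delta)^t\leq G\leq\Sym(\Delta)\wr\Sym(t),$$
acting on the $t$-tuples of $k$-subsets of $\Delta$.
\end{theorem}

\begin{lemma}\label{group}
Let $G\leq\Sym(d)$ be primitive. Let $I\leq G$ move exactly $\varepsilon d$ points and have an orbit $O$ of length $N>1$. Then $G$ contains $\Alt(d)$ in each of the following cases.
\begin{itemize}
\item[(a)] $\varepsilon<1/3$, and every other orbit of $I$ has length less than $\sqrt N$.
\item[(b)] $\varepsilon\leq2/9$ and $\varepsilon d<2N$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem \ref{LS}, and suppose that $kt\geq2$. An element which permutes the $t$ coordinates nontrivially fixes at most $d/5$ tuples. So $I\leq\Sym(\Delta)^t$, and $I$ acts on each of $t$ disjoint copies $\Delta_i$ of $\Delta$. Let $F_i$ be its set of fixed points in $\Delta_i$.

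Fix $i$. Let $\mathcal B$ be the set of $k$-subsets of $\Delta_i$ which are not $I$-invariant. They form a proportion at most $\varepsilon$ of all $k$-subsets. Let $\mathcal A$ be the set of invariant $k$-subsets not contained in $F_i$. For $C\in\mathcal A$, $x\in C\setminus F_i$ and $z\in\Delta_i\setminus C$, the set $C'=(C\setminus\{x\})\cup\{z\}$ lies in $\mathcal B$. Each $C$ gives at least $2k$ pairs $(x,z)$. The pair $(C',z)$ determines $C$ and $x$, since $C$ is the smallest invariant set containing $C'\setminus\{z\}$. Hence $2k|\mathcal A|\leq k|\mathcal B|$.

So a proportion at most $3\varepsilon/2<1/2$ of the $k$-subsets is not contained in $F_i$. Consequently
$$|F_i|>k,\qquad |\Delta_i\setminus F_i|\leq\tfrac32\,\varepsilon\,|\Delta|.$$

View a tuple as a subset of $\Delta_1\cup\cdots\cup\Delta_t$. All members of $O$ have the same intersection with $F_i$. The group $\Sym(F_i)$ centralizes $I$, and in both cases $O$ is the only orbit of length $N$. So $\Sym(F_i)$ preserves $O$, and with it this intersection. Since $|F_i|>k$, the intersection is empty.

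In case (a), split a member $\omega$ of $O$ into two nonempty parts. Complete each part to a tuple by adding points of the sets $F_i$. The two resulting tuples are not in $O$, and their common stabilizer in $I$ fixes $\omega$. Hence $N<\sqrt N\cdot\sqrt N$, a contradiction.

In case (b), we get $N/d\leq(3\varepsilon/2)^{kt}\leq 9\varepsilon^2/4\leq\varepsilon/2$, again a contradiction. Therefore $k=t=1$.
\end{proof}

\begin{proposition}\label{criterion}
Let $f:\cH_Q\to\cH_q$ be a separable covering which is invariant under no nontrivial automorphism. Let $P_1$ be a point with ramification index $N>1$, and let $\Sigma$ be the sum of the ramification indices greater than $1$ in the fiber through $P_1$. Assume one of the following.
\begin{itemize}
\item[(a)] $\Sigma\leq Q/9$, and every other index in this fiber is less than $\sqrt N$.
\item[(b)] $\Sigma\leq2Q/27$ and $\Sigma<2N$.
\end{itemize}
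Let $\pi:\cH_Q\to\cX$ be an indecomposable subcover through which $f$ factors. Then $\pi$ has degree $d>Q/3$ and monodromy group $\Alt(d)$ or $\Sym(d)$. Its fiber through $P_1$ has more than $2Q/9$ points.
\end{proposition}

\begin{proof}
The curve $\cX$ covers $\cH_q$, so its genus is at least $3$. The covering $\pi$ is not Galois, so $d>Q/3$ by Lemma \ref{descent} and Theorem \ref{MW}. The map $\cX\to\cH_q$ is unramified at $\pi(P_1)$, since otherwise $\Sigma\geq2d$. Thus $\pi$ and $f$ have the same indices on the fiber of $\pi$ through $P_1$. This fiber has at least $d-\Sigma>2Q/9$ points.

The monodromy group of $\pi$ is primitive. The orbit lengths of an inertia group over $\pi(P_1)$ are the ramification indices in the fiber. Now Lemma \ref{group} applies, with $\varepsilon d\leq\Sigma$.
\end{proof}

For the remainder of the paper, put $E=\fQs$, with the Hermitian form $\la x,x'\ra=\Tr(x\,x'^{\,Q})$ over $\fqs$. We choose a new $E$-basis of $V$ in which
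$$h(v,v')=v_1v_3'^{\,Q}+v_2v_2'^{\,Q}+v_3v_1'^{\,Q}.$$
The rational points of $\cH_Q$ are then $P_1=(1:0:0)$, $P_2=(0:0:1)$, and the points
$$P_{y,z}=(1:y:z),\qquad y,z\in E,\quad z\neq0,\quad z+z^Q+y^{Q+1}=0.$$

\section{Proof of Theorem \ref{main1}}\label{sec1}

Let $T$ be an $(s+1)$-space of $E$ and let $C$ be a generator of $E$. Both $C$ and $T^\perp$ have dimension $s$, and
$$M=T\times C\times T^\perp$$
is a generator of $V$. Let $\rho$ be the number of $2$-spaces of $M$ which lie in some $L_P$ with $P\neq P_1,P_2$.

\begin{lemma}\label{rho}
One can choose $T$ and $C$ so that $\rho<q^{m-3}$.
\end{lemma}

\begin{proof}
For $m=3$ we have $\rho=0$ by \eqref{two}. Let $m\geq5$, and choose $T$ and $C$ independently and uniformly at random.

A $2$-space of $L_{P_{y,z}}$ has the form $\{(x,xy,xz)\mid x\in A\}$, for a $2$-space $A$ of $E$. It lies in $M$ if and only if
$$A\subseteq T\subseteq(Az)^\perp\quad\text{and}\quad Ay\subseteq C.$$
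The first condition requires $\la A,Az\ra=0$. By \eqref{gauss}, it then holds with probability
$$N(m-4,s-1)/N(m,s+1)<\tfrac65\,q^{8-4m}.$$
Also, the number of totally isotropic $2$-spaces of a non-degenerate Hermitian $m$-space is
$$\frac{(q^m+1)(q^{m-1}-1)(q^{m-2}+1)(q^{m-3}-1)}{(q^2-1)(q^4-1)}<\tfrac65\,q^{4m-12}.$$

{\bf Case $y=0$.} There are $Q-1$ values of $z$, and $z^Q=-z$. The form $\la x,x'z\ra$ is a scalar multiple of a non-degenerate Hermitian form, and $A$ must be totally isotropic for it. The contribution to the mean of $\rho$ is less than
$$q^m\cdot\tfrac65q^{4m-12}\cdot\tfrac65q^{8-4m}=\tfrac{36}{25}\,q^{m-4}.$$

{\bf Case $y\neq0$.} There are fewer than $q^{2m}$ values of $y$. The space $Ay$ must be totally isotropic, and by \eqref{prob} it then lies in $C$ with probability less than $q^{2-2m}$. Fix $y$ and $A$. The space $Y=\{z\in E\mid\la A,Az\ra=0\}$ has dimension at most $m-2$. Two admissible values of $z$ differ by an element of $Y_0=\{z\in Y\mid z^Q=-z\}$. For $\omega\in\fqs\setminus\F_q$ we have $Y_0\cap\omega Y_0=0$, so $|Y_0|\leq|Y|^{1/2}\leq q^{m-2}$. The contribution to the mean of $\rho$ is less than
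$$q^{2m}\cdot\tfrac65q^{4m-12}\cdot q^{m-2}\cdot q^{2-2m}\cdot\tfrac65q^{8-4m}=\tfrac{36}{25}\,q^{m-4}.$$

So the mean of $\rho$ is less than $3q^{m-4}\leq q^{m-3}$.
\end{proof}

Fix $T$ and $C$ as in Lemma \ref{rho}. The points $P_1$, $P_2$ and the points with $\dim(L_P\cap M)\geq2$ together contribute at most
$$[s+1]+[s]+(q^2+1)\rho<3q^{m-1}<[m]$$
to $n(M)$. By \eqref{count}, there is a point $P_3=P_{y,z}$ such that $L_{P_3}\cap M$ is a $1$-space, spanned by some vector $(x,xy,xz)$. Choose a hyperplane $T_0$ of $T$ with $x\notin T_0$, and put
\begin{equation}\label{diag}
U=T_0\times C\times T^\perp,\qquad M'=T_0\times C\times T_0^\perp,\qquad f=f_U.
\end{equation}
Both $M$ and $M'$ are generators containing $U$.

We apply Theorem \ref{fibers}. The point $P_3$ shows that $f$ is nonconstant and separable. The spaces $L_{P_1}\cap M$ and $L_{P_2}\cap M'$ have dimension $s+1$ and are not contained in $U$. Hence $P_1$ lies over $R_M$ and $P_2$ lies over $R_{M'}$, both with index $N=q^{m-1}$. By \eqref{two}, all other points of these two fibers have smaller index. Lemma \ref{noaut} shows that $f$ is invariant under no nontrivial automorphism. In particular, $f$ does not factor through any Galois subcover.

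Let $P\neq P_1$ be a ramified point over $R_M$, and let $j=\dim(L_P\cap M)\geq2$. Then $P\neq P_2$, the index at $P$ is $q^{2j-2}$, and $L_P\cap M$ contains at least $q^{2j-4}$ of the $2$-spaces counted by $\rho$. Therefore
$$\Sigma\leq N+q^2\rho<2N=2Q/q.$$
For $q\geq27$, Proposition \ref{criterion}(b) applies. Theorem \ref{main1} is proved.

\section{Proof of Theorem \ref{main2}}\label{sec2}

Assume that $m\geq23$. We again prescribe the ramification at $P_1$ and $P_2$, but now by means of a subspace $S$ of bounded dimension, so that many generators remain available.

Let $\xi$ generate the field $E$ over $\fqs$, and put
$$T=\spn(1,\xi,\ldots,\xi^5),\qquad T'=\eta\cdot\spn(1,\xi^6,\xi^{12}).$$
Here $\eta\neq0$ is chosen so that $\la T,T'\ra=0$. This amounts to $18$ linear conditions on $\eta^Q$, so it is possible. Then
$$S=T\times0\times T'$$
is a totally isotropic $9$-space of $V$.

The multiplication map $T\otimes T'\to E$ is injective. It follows that
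$$\dim(T'\cap cT)\leq1\qquad\text{for all }c\in E^*.$$
Indeed, if $\tau_1,\tau_2\in T$ were independent with $c\tau_1,c\tau_2\in T'$, then $\tau_1\otimes c\tau_2-\tau_2\otimes c\tau_1$ would be a nonzero element of the kernel.

Call $P=P_{y,z}$ \emph{exceptional} if $T'\cap z^QT\neq0$, and \emph{ordinary} otherwise. Fewer than $q^{17}$ values of $z$ give exceptional points, and each gives at most $Q+1$ of them. The vector $(x,xy,xz)$ is orthogonal to $S$ exactly when $x$ is orthogonal to $T'+z^QT$. Hence
\begin{equation}\label{dims}
\dim(L_P\cap S^\perp)=\begin{cases}m-9&\text{if $P$ is ordinary,}\\ m-8&\text{if $P$ is exceptional.}\end{cases}
\end{equation}
If $L_P\cap S\neq0$, then $y=0$ and $z^Q=-z$, so $P$ is exceptional and $\dim(L_P\cap S)=1$. For $P=P_1$ and $P=P_2$, the quotient $(L_P\cap S^\perp)/(L_P\cap S)$ has dimension $m-9$.

Call a generator $M\supset S$ \emph{good} if
\begin{itemize}
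\item $\dim(L_{P_1}\cap M)=6$ and $\dim(L_{P_2}\cap M)=3$;
\item $\dim(L_P\cap M)\leq2$ for every other point $P$, with equality for at most $4q^{m-6}+q^{17}$ points.
\end{itemize}

\begin{lemma}\label{good}
More than half of the generators containing $S$ are good.
\end{lemma}

\begin{proof}
Choose $M\supset S$ uniformly at random, and let $\delta_P=\dim(L_P\cap M)-\dim(L_P\cap S)$. Suppose that $P$ is $P_1$, $P_2$ or an ordinary point. By \eqref{gauss} and \eqref{prob}, the event $\delta_P\geq i$ has probability less than
$$\tfrac65\,q^{2i(m-9-i)}\,q^{-i(3m-17-i)}=\tfrac65\,q^{-i(m+1+i)}.$$
For an exceptional point the bound is multiplied by $q^{2i}$. There are fewer than $q^{3m}$ ordinary points. We obtain the following estimates, the last one by Markov's inequality.
\begin{itemize}
\item $\delta_{P_1}\geq1$ or $\delta_{P_2}\geq1$ has probability less than $3q^{-m-2}$.
\item $\delta_P\geq3$ for some ordinary $P$ has probability less than $2q^{-12}$.
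\item $\delta_P\geq2$ for some exceptional $P$ has probability less than $2q^{15-m}$.
\item $\delta_P\geq2$ for more than $4q^{m-6}$ ordinary points has probability less than $3/10$.
\end{itemize}
The sum of these bounds is less than $1/2$. Suppose that none of the four events occurs. An exceptional point with $\dim(L_P\cap M)=2$ must then have $y=0$, and there are fewer than $q^{17}$ such points. So $M$ is good.
\end{proof}

Let $M$ be good. Put $j_P=\dim(L_P\cap M)$. Then
$$\sum_{j_P\geq2}q^{2j_P-2}\leq q^{10}+q^4+4q^{m-4}+q^{19}\leq6q^{m-4}<Q/9.$$
Since $[j]<2q^{2j-2}$, the points with $j_P\geq2$ contribute less than $[m]$ to $n(M)$. By \eqref{count}, some point $P_3$ has $j_{P_3}=1$. The dual of $M$ is not a union of three proper subspaces. So there is a hyperplane $U$ of $M$ which contains none of the spaces $L_{P_i}\cap M$, $i=1,2,3$.

By Theorem \ref{fibers}, $f_U$ is nonconstant and separable. Its fiber over $R_M$ contains $P_1$ with index $q^{10}$ and $P_2$ with index $q^4$. All other indices in this fiber are at most $q^2$, and $\Sigma<Q/9$. Thus Lemma \ref{noaut} and Proposition \ref{criterion}(a) apply.

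Choose an indecomposable subcover $\pi_M:\cH_Q\to\cX$ through which $f_U$ factors. It has degree $d>Q/3$ and monodromy group $\Alt(d)$ or $\Sym(d)$. The curve $\cX$ covers $\cH_q$, and it is $\fQs$-maximal by Lemma \ref{descent}. So $\pi_M$ has all the properties required in Theorem \ref{main2}.

It remains to show that few generators give the same subcover. Let $D$ be the fiber of $\pi_M$ through $P_1$. It depends only on $\pi_M$, and it has more than $2Q/9$ points. It is contained in $f_U^{-1}(R_M)$, so $L_P\cap M\neq0$ for every $P\in D$.

\begin{lemma}\label{few}
Let $D$ be a set of more than $2Q/9$ rational points of $\cH_Q$. Among the generators $M\supset S$, those with $L_P\cap M\neq0$ for all $P\in D$ form a proportion at most $q^{-(m^2-289)/4}$.
\end{lemma}

\begin{proof}
Let $k=(m-17)/2$. Consider a totally isotropic space $S'\supseteq S$ of dimension $9+i$, with $i<k$. It has $[9+i]<q^{m-1}/8<|D|$ subspaces of dimension one. So we can fix a point $P\in D$, depending only on $S'$, with $L_P\cap S'=0$. In particular $P\neq P_1,P_2$.

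A generator which contains $S'$ and meets $L_P$ nontrivially contains $S'\oplus\ell$ for some $1$-space $\ell$ of $L_P\cap S^\perp$. By \eqref{dims}, there are at most $[m-8]<q^{2m-17}$ choices for $\ell$.

Starting from $S$, repeat this step $k$ times. We obtain a list of at most $q^{k(2m-17)}$ totally isotropic $(9+k)$-spaces through $S$, such that each generator in question contains one of them. By \eqref{prob}, the proportion of these generators is at most
$$q^{k(2m-17)}\,q^{-k(3m-17-k)}=q^{-k(m-k)}=q^{-(m^2-289)/4}.\qedhere$$
\end{proof}

By Lemmas \ref{good} and \ref{few}, the number of distinct subcovers $\pi_M$ exceeds
$$\tfrac12\,q^{(m^2-289)/4}>q^{\,m^2/4-73}.$$
Theorem \ref{main2} is proved.

\section{Non-Galois subcovers of $\cH_{q^3}$}\label{sec3}

In this section $m=3$.

\begin{proof}[Proof of Proposition \ref{cubic}]
The $2$-space $T=\ker\Tr$ has $q^2+1$ subspaces of dimension one, and only $q+1$ of them meet $\F_Q$ nontrivially. Let $\kappa$ span one of the others. Choose $\mu\in E^*$ with $\Tr(\mu^{Q+1})=0$. In \eqref{diag} take $T_0=\spn(\kappa)$ and $C=\spn(\mu)$, so that
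$$U=\{(x_1\kappa,\,x_2\mu,\,x_3)\mid x_1,x_2,x_3\in\fqs\}.$$

By the choice of $\kappa$, the $\F_q$-linear map $x\mapsto x\kappa+(x\kappa)^Q$ is injective on $\fqs$. It is therefore a bijection onto the elements of trace zero in $\F_Q$. Let $c\in\F_{q^2}^*$ be the preimage of $-\mu^{Q+1}$. A vector $v\in U$ satisfies $h(v,v)=0$ if and only if
$$x_1x_3^q=c\,x_2^{q+1}.$$
Up to scalars, there are $q^2-1$ solutions with $x_2\neq0$ and two with $x_2=0$. Hence $n(U)=q^2+1$, and $f_U$ has degree $[3]-n(U)=q^4$.

As in Section \ref{sec1}, the points $P_1$ and $P_2$ lie in different fibers and have index $q^2$. By \eqref{two}, the other $q^4-q^2$ points of each of these fibers are unramified. So $f_U$ is separable, and Lemma \ref{noaut} applies. For $q\geq9$ we have $\Sigma=q^2\leq Q/9$, and Proposition \ref{criterion}(a) applies as well.
\end{proof}

Consider the two Hermitian curves studied in \cite{MZ}. Proposition \ref{cubic} gives separable coverings $\cH_{27}\to\cH_3$ of degree $81$ and $\cH_{64}\to\cH_4$ of degree $256$. Neither factors through a quotient by a nontrivial group of automorphisms. Hence both curves have indecomposable non-Galois subcovers of genus at least $3$.

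We end with an identity which shows the shape of the maps $f_U$ for $m=3$, and which can be checked independently of Section \ref{prelim}. Let $\tau_1,\tau_2,\tau_3$ be roots of $\tau^{q^3+1}-\tau^{q^2-q+1}+1$, and put
$$F=\sum_{i=1}^3\tau_i^{-1}X_i^{q^2+q},\qquad G=\sum_{i=1}^3\tau_i^{q^2}X_i^{q+1},\qquad A_i=\tau_i^qFX_i-GX_i^{q^2}.$$
The equation satisfied by the $\tau_i$ says that $F+G^q=\sum_i\tau_i^{q^2-q}X_i^{q^2+q}$. Expanding $A_i\cdot A_i^q$ then gives
$$\sum_{i=1}^3\tau_i^{-q}A_i^{q+1}=-FG^q\sum_{i=1}^3X_i^{q^3+1}.$$
Thus $(A_1:A_2:A_3)$ maps $\cH_{q^3}$ to a Hermitian curve of degree $q+1$.

\end{document}
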